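\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fI}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\aut}{aut}
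\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\subjclass[2020]{32V05, 32V40, 17B70}
\keywords{Totally nondegenerate CR manifold; Tanaka prolongation; jet determination; Hopf lemma}

\begin{document}

\begin{abstract}
The Tanaka symbol $\fm=\fm^{-\mu}+\ldots+\fm^{-1}$ of a CR manifold is called {\it $k$-free} if the spaces $\fm^{-2},\ldots,\fm^{-k}$ are as large as the CR dimension $n$ allows. Total nondegeneracy is the case $k=\mu-1$. We prove that, if $k\geq 2$ and $\mu\geq 3$, the Tanaka prolongation of a $k$-free symbol vanishes in all degrees $p\geq\lfloor\mu/k\rfloor$. In particular, its positive part is trivial when $\mu<2k$. The estimate is optimal for all such $k$ and $\mu$ and all $n\geq 2$, and it holds under a condition weaker than $k$-freeness. We also prove that the linear isotropy representation of the prolongation is faithful. Thus the automorphisms of a regular CR manifold with $\dim\fm^{-2}=n^2$ and CR codimension larger than $n^2$ are determined by their first order jets at a point, whatever the depth.
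\end{abstract}

\title[CR manifolds with maximal Levi form]{Geometric order and jet determination for\\ CR manifolds with maximal Levi form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A {\it CR manifold} of CR dimension $n$ is a manifold $M$ with a distribution $\cD$ of rank $2n$ and an integrable complex structure $J$ on $\cD$. Suppose that the iterated brackets of sections of $\cD$ span a flag of distributions of constant ranks, which ends with $TM$. The successive quotients of this flag form at each point a graded Lie algebra $\fm=\fm^{-\mu}+\ldots+\fm^{-1}$, the {\it Tanaka symbol}, and $\mu$ is its {\it depth}. The manifold is {\it regular} if the isomorphism class of $(\fm,J)$ does not depend on the point. Its symmetries are then controlled by the Tanaka prolongation $\fg=\fm+\fg^0+\fg^1+\ldots$ (\cite{Ta}), and the largest $p$ with $\fg^p\neq0$ is the {\it order} of its geometry.

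We study this order under the following conditions, in which $k\geq2$ (see \S 3 for precise definitions):
\begin{itemize}
\item[a)] the symbol is {\it $k$-free} if its brackets of length at most $k$ satisfy only the relations forced by the Lie algebra axioms and by integrability;
\item[b)] more generally, it is {\it $k$-ample} if any further relation of length at most $k$ involves only brackets with at least two holomorphic and two anti-holomorphic entries.
\end{itemize}
For $k=2$ both conditions say that the Levi form is {\it maximal}, i.e.\ that $\dim\fm^{-2}=n^2$. The totally nondegenerate manifolds of Beloshapka (\cite{Be}) are those with $(\mu-1)$-free symbol.

Our main result (Theorem \ref{main}) is the following: {\it if $\fm$ is $k$-ample and has depth $\mu\geq3$, then
$$\fg^p=0\qquad\text{for all }\ p\geq\lfloor\mu/k\rfloor\ ,\eqno{(\ast)}$$
and the non-negative part $\fg^{\geq0}$ of $\fg$ acts faithfully on $\fg/\fg^{\geq0}$. For $n\geq2$, the bound $(\ast)$ cannot be improved for any pair $(k,\mu)$, even amongst $k$-free symbols.}

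Beloshapka conjectured that $\fg^1=0$ for all totally nondegenerate symbols of depth $\mu\geq3$. This was proved by Gammel' and Kossovski\u\i\ for $\mu=3$ (\cite{GK}), and for $\mu\geq4$ by Sabzevari and Spiro (\cite{SS}) and, independently, by Gregorovi\v c (\cite{Gr}). The strongest result in this direction that we know of is \cite[Thm.\ 2.3]{Gr}, which gives $\fg^1=0$ for $k$-free symbols with $4\leq\mu\leq2k-2$. Under a weaker hypothesis, $(\ast)$ gives $\fg^1=0$ in the optimal range $3\leq\mu\leq2k-1$, and it determines the largest possible order for every depth beyond that range. Vanishing theorems under other hypotheses are known for $n=1$, where $\mu\geq3$ suffices (\cite[\S 5.6]{MN}, \cite{K1}), and for symbols with $\fg^0$ irreducible on $\fm^{-1}$ (\cite{K2}).

In \cite{SS, Gr}, the determination of automorphisms by their $1$-jets is derived from the equality $\fg^1=0$. By the faithfulness statement, this property needs much less: {\it it holds on every connected regular CR manifold with maximal Levi form and CR codimension larger than $n^2$} (Corollary \ref{jets}). The order of such manifolds can be arbitrarily large. For comparison, even $2$-jets do not suffice for general Levi nondegenerate quadrics (\cite{GM}). In the different setting of parabolic geometries, $1$-jet determination with $\fg^1\neq0$ was studied by Kruglikov and The (\cite{KT}).

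The proof is based on the function theory of the homogeneous model. Ampleness implies that $\ell\,\ov\ell{}^{\,k-1}$ is the sum of a CR and an anti-CR polynomial, for each CR polynomial $\ell$ of weight one. A non-zero element of degree $p\geq1$ in the radical of $\fg$ turns $\ell$ into a CR polynomial $f$ of weight at least $p+1$ with the same property. A lemma of Hopf type then shows that the weight of $f\ov f{}^{\,k-1}$ is the weight of a coordinate, hence at most $\mu$. For $k=2$, this lemma is a version of the generalized Hopf lemma of Baouendi and Rothschild (\cite{BR}), and the use of analytic discs is their idea. For $k\geq3$ we propagate a degeneracy locus along the two Segre foliations, in the spirit of the work of Ebenfelt and Son on CR transversality (\cite{ES}). The Levi factor of $\fg$ is treated separately. Its compatibility with $J$ goes back to Medori and Nacinovich (\cite{MN}), and graded simple Lie algebras are used in \cite{Gr} as well.

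The paper is organised as follows. In \S 2 we collect what we need from Tanaka's theory. In \S 3 we introduce ample symbols and state the results. The lemma of Hopf type is proved in \S 4, and the main theorem and its corollary in \S 5.

\section{Preliminaries}

\subsection{Fundamental CR algebras and their prolongations}
A {\it fundamental CR algebra} of depth $\mu$ is a finite-dimensional real graded Lie algebra $\fm=\fm^{-\mu}+\ldots+\fm^{-1}$, generated by $\fm^{-1}$ and with $\fm^{-\mu}\neq0$, together with a complex structure $J$ on $\fm^{-1}$ whose $(\pm i)$-eigenspaces $\fm^{10},\fm^{01}\subset\fm^\bC$ are abelian. We set $n=\dim_\bC\fm^{10}$.

Its {\it prolongation} is the graded Lie algebra $\fg=\sum_p\fg^p$, with negative part $\fm$, in which $\fg^p$, $p\geq0$, is defined inductively as the space of linear maps $L:\fm\to\fg$ of degree $p$ such that
\begin{equation}\label{der}
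L([X,Y])=[L(X),Y]+[X,L(Y)]\ .
\end{equation}
For $p=0$ one also requires that $L$ commutes with $J$, so that $\fg^0$ preserves $\fm^{10}$ and $\fm^{01}$. One has $[L,X]=L(X)$. Hence $\fg$ is {\it transitive}: no non-zero element of $\fg^p$, $p\geq0$, commutes with $\fm^{-1}$. We denote by $Z\in\fg^0$ the grading element, which acts on $\fg^p$ as multiplication by $p$.

\subsection{Standard models and CR polynomials}
The {\it standard model} is the simply connected Lie group $G^\fm$ of $\fm$, with the left invariant CR structure given by $(\fm^{-1},J)$. Let $G=\exp\fm^\bC$ be its complexification, with unit $e$ and conjugation $x\mapsto\ov x$. It is generated by the subgroups
$$A=\exp\fm^{10}\ ,\qquad B=\exp\fm^{01}\ .$$
Let $\cP$ be the algebra of holomorphic functions on $G$ which are polynomial in exponential coordinates. It is graded by {\it weight}, where the coordinates on $(\fm^{-j})^\bC$ have weight $j$. For $f\in\cP$ we set $\ov f(x):=\ov{f(\ov x)}$, so that $\ov f\in\cP$ restricts on $G^\fm$ to the usual conjugate of $f$.

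The elements of $\fm^\bC$ act on $\cP$ as left invariant vector fields. The {\it CR polynomials} are those annihilated by $\fm^{01}$, i.e.\ those constant on the cosets $xB$. They form a graded subalgebra $\cO$, invariant under left translations. The elements of $\ov\cO$ are the polynomials that are constant on the cosets $xA$.

Fix exponential coordinates $(z^i,\ov z^i,u^a)$, where the $z^i$ are dual to a basis of $\fm^{10}$ and the $u^a$ are dual to a real homogeneous basis of $\sum_{j\geq2}\fm^{-j}$, ordered by non-decreasing weight. For $X\in\fm^\bC$ with component $X^{01}$ in $\fm^{01}$, the coset $(\exp X)B$ meets the subgroup $\{\ov z=0\}$ in the single point $\exp X\exp(-X^{01})$. By the Campbell--Hausdorff formula, the remaining coordinates of this point are the $z^i$ and
\begin{equation}\label{w}
w^a=u^a+q^a(z,\ov z,u^1,\ldots,u^{a-1})\ ,
\end{equation}
where $q^a$ is homogeneous of the same weight as $u^a$. Thus $(z,w,\ov z)$ are global coordinates on $G$ and
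\begin{equation}\label{O}
\cO=\bC[z,w]\ ,\qquad\text{with all generators of weight at most }\mu\ .
\end{equation}

\subsection{Infinitesimal automorphisms}
Assume that no non-zero element of $\fm^{-1}$ commutes with $\fm^{-1}$. We use three results of Tanaka (\cite{Ta}; see also \cite[\S 2]{SS} and, for formula \eqref{hat}, \cite[\S 2.4]{Gr}).
\begin{itemize}
\item[(T1)] The prolongation $\fg$ is finite-dimensional.
\item[(T2)] For $L\in\fg$, let $\wh L$ be the vector field on $G^\fm$ given in the left trivialisation by
\begin{equation}\label{hat}
\wh L_x=-(\Ad_{x^{-1}}L)_\fm\ ,
\end{equation}
where the subscript is the projection onto $\fm$ along $\fg^{\geq0}$. Then $L\mapsto\wh L$ is an isomorphism of $\fg$ onto the Lie algebra of infinitesimal CR automorphisms of $G^\fm$.
\item[(T3)] Over a connected regular CR manifold $M$ with symbol $(\fm,J)$ there is a canonical bundle of dimension $\dim\fg$ with an absolute parallelism. Consequently $\dim\aut(M,\cD,J)\leq\dim\fg$, and both the CR automorphisms and the infinitesimal ones are determined by their Taylor series at any point.
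\end{itemize}
If $L\in\fg^p$, then $\wh L$ is a derivation of $\cP$ which raises weights by $p$, commutes with conjugation and preserves $\cO$. If $p\geq0$, \eqref{hat} gives $\wh L_{\exp X}=[X,L]_\fm+O(|X|^2)$. Hence
\begin{equation}\label{onejet}
j^1_e\wh L=0\quad\Longleftrightarrow\quad[L,\fm^{-j}]=0\ \text{ for all }j>p\ .
\end{equation}

\begin{lem}\label{moves}
If $0\neq L\in\fg^p$ and $p\geq-1$, then $\wh Lz^i\neq0$ for some $i$.
\end{lem}
\begin{proof}
For $X\in\fm^{-1}$, the function $\wh Xz^i$ is the constant $-z^i(X)$. Since $X$ is real, this settles the case $p=-1$. If $p\geq0$ and all $\wh Lz^i$ vanish, then $[\wh L,\wh X]z^i=0$ for all $X\in\fm^{-1}$. By induction $[L,\fm^{-1}]=0$, so $L=0$.
\end{proof}

\section{Free and ample CR algebras}

\subsection{Definitions and first properties}
Let $\fU$ be the complex Lie algebra generated by $\fm^{10}\oplus\fm^{01}$ with the only relations $[\fm^{10},\fm^{10}]=[\fm^{01},\fm^{01}]=0$. Its truncations are the universal fundamental CR algebras of \cite{SS}. It has a bigrading $\fU=\bigoplus\fU^{a,b}$, where $a$ and $b$ count the entries of a bracket in $\fm^{10}$ and in $\fm^{01}$. We write $\fm^\bC=\fU/\fI$.

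\begin{definition}
Let $k\geq2$. The algebra $(\fm,J)$ is {\it $k$-free} if $\fI\subset\sum_{a+b>k}\fU^{a,b}$. It is {\it $k$-ample} if
$$\fI\subset\sum_{a+b>k}\fU^{a,b}+\sum_{a,b\geq2}\fU^{a,b}\ .$$
\end{definition}

The two notions agree for $k\leq3$, while for $k\geq4$ the second is weaker. For instance, if $\fU'=[\fU,\fU]$, the truncations of $\fU/[\fU',\fU']$ of depth at least $k$ are $k$-ample. Every $k$-ample algebra is $2$-ample, and this last condition means that $\dim\fm^{-2}=n^2$.

Ampleness is used only through the next lemma. We identify each $\ell\in(\fm^{10})^*$ with the corresponding linear combination of the $z^i$.

\begin{lem}\label{ample}
Let $(\fm,J)$ be $k$-ample.
\begin{itemize}
\item[(1)] If $E,F\in\fm^{10}$ are non-zero, then $(\ad_{\ov F})^jE\neq0$ for $j\leq k-1$. In particular, $\mu\geq k$ and $[X,JX]\neq0$ for all $0\neq X\in\fm^{-1}$.
\item[(2)] For each $\ell\in(\fm^{10})^*$ there are $h,h'\in\cO$, homogeneous of weight $k$, such that $\ell\,\ov\ell{}^{\,k-1}=h+\ov{h'}$.
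\end{itemize}
\end{lem}
\begin{proof}
Given $\ell$, define a representation of $\fU$ by matrices over $\bC[t]/(t^k)$ by
$$\rho(E)=\begin{pmatrix}0&\ell(E)\\0&0\end{pmatrix},\qquad
\rho(\ov F)=\begin{pmatrix}t\,\ov{\ell(F)}&0\\0&0\end{pmatrix},\qquad E,F\in\fm^{10}\ .$$
It vanishes on $\fU^{a,b}$ if $a\geq2$ or $b\geq k$. So it vanishes on $\fI$ and descends to $\fm^\bC$. The upper right entry of $\rho((\ad_{\ov F})^jE)$ is $t^j\,\ov{\ell(F)}{}^{\,j}\ell(E)$. Choosing $\ell$ with $\ell(E)\ell(F)\neq0$, we get the first claim of (1). For the last one, note that $[X,JX]=-2i[E,\ov E]$ if $X=E+\ov E$.

Since $\rho$ takes values in nilpotent matrices, it integrates to a polynomial representation of $G$, of the form
$$x\longmapsto\begin{pmatrix}e^{t\ov\ell(x)}&P(x)\\0&1\end{pmatrix}.$$
Matrix multiplication gives $P(x\exp\ov F)=P(x)$ and $P(x\exp E)=P(x)+e^{t\ov\ell(x)}\ell(E)$. Thus the coefficients of the powers of $t$ in $P$ belong to $\cO$, and those in $\ell e^{t\ov\ell}-P$ belong to $\ov\cO$. Taking the coefficient of $t^{k-1}$, and then components of weight $k$, we obtain (2).
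\end{proof}

By (1), the results (T1) -- (T3) apply to all $k$-ample algebras.

\subsection{Statement of the main result}

\begin{theo}\label{main}
Let $k\geq2$ and $\mu\geq\max\{k,3\}$. For every $k$-ample fundamental CR algebra $(\fm,J)$ of depth $\mu$, with prolongation $\fg$, the following hold.
\begin{itemize}
\item[(i)] $\fg^p=0$ for all $p\geq\lfloor\mu/k\rfloor$. In particular, $\fg=\fm+\fg^0$ if $\mu<2k$.
\item[(ii)] If $0\neq L\in\fg^p$ and $p\geq0$, then $[L,\fm^{-j}]\neq0$ for some $j>p$.
\end{itemize}
Moreover, the bound in {\rm (i)} is optimal:
\begin{itemize}
\item[(iii)] for each $n\geq2$ there is a $k$-free algebra of depth $\mu$ and CR dimension $n$ with $\fg^p\neq0$ for all $0\leq p<\lfloor\mu/k\rfloor$.
\end{itemize}
\end{theo}

\begin{cor}\label{jets}
Let $(M,\cD,J)$ be a connected regular CR manifold of CR dimension $n$, with $\dim\fm^{-2}=n^2$ and CR codimension larger than $n^2$. Then its CR automorphisms and its infinitesimal CR automorphisms are determined by their $1$-jets at any given point. If, in addition, the symbol is $k$-ample and $\mu<2k$, then $\dim\aut(M,\cD,J)\leq\dim M+2n^2$.
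\end{cor}

The assumption $\mu\geq3$ is necessary, since (i) and (ii) both fail for the sphere in $\bC^2$.

\section{A lemma of Hopf type for CR polynomials}

In this section $(\fm,J)$ is an arbitrary fundamental CR algebra.

\begin{prop}\label{hopf}
Let $k\geq2$ and let $f,h,h'\in\cO$ satisfy
\begin{equation}\label{ph}
f\,\ov f{}^{\,k-1}=h+\ov{h'}\ .
\end{equation}
If $f(e)=0$ and $dh_e=dh'_e=0$, then $f=0$.
\end{prop}

\subsection{Proof for $k=2$}
Adding \eqref{ph} to its conjugate and replacing $h$ and $h'$ by $(h+h')/2$, we may assume that $2\re h=|f|^2$ on $G^\fm$. The set
$$\Sigma:=\{\,x\in G^\fm\ :\ f(x)=0\ ,\ dh_x=0\,\}$$
contains $e$, and it suffices to show that $\Sigma=G^\fm$.

By a {\it disc} we mean a map $\gamma:\{|\zeta|=1\}\to G^\fm$, whose coordinates are trigonometric polynomials, such that $\phi\circ\gamma$ is a polynomial in $\zeta$ for each $\phi\in\cO$. Left translates of discs are discs. For each $v\in\bC^n$ there is a disc $\gamma_v$ with $\gamma_v(1)=e$ and $z\circ\gamma_v=(1-\zeta)v$. Indeed, suppose that its coordinates $u^1,\ldots,u^{a-1}$ have been found. Then $q^a$ in \eqref{w} becomes a trigonometric polynomial vanishing at $1$. There is a polynomial $w^a(\zeta)$ with $w^a(1)=0$ and $\im w^a=\im q^a$ on the circle, and we set $u^a:=w^a-q^a$.

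We claim that {\it a disc which meets $\Sigma$ is contained in $\Sigma$}. Let $\gamma(\zeta_0)\in\Sigma$. The harmonic function $\re(h\circ\gamma)$ is non-negative on $\{|\zeta|\leq1\}$. It vanishes at $\zeta_0$ together with its gradient, because $(h\circ\gamma)'(\zeta_0)=0$. By the classical Hopf lemma it vanishes identically. Hence $f\circ\gamma=0$, and all points of $\gamma$ are minima, thus critical points, of $\re h|_{G^\fm}$.

Now regard $h$ as a polynomial in $(z,w)$. We show by descending induction on $a$ that the partial derivative $h_{w^a}$ vanishes along $\gamma$. If this is known for all larger indices, then \eqref{w} gives
$$0=\partial_{u^a}(\re h)=\re h_{w^a}\qquad\text{along }\gamma\ .$$
So the polynomial $h_{w^a}\circ\gamma$ is constant, and it vanishes at $\zeta_0$. This completes the induction. Along $\gamma$ we are left with $0=d(\re h)=\re\sum_ih_{z^i}dz^i$, so the $h_{z^i}$ vanish there too. The claim is proved.

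Applying the claim to the discs $x\gamma_v$, we see that $x\in\Sigma$ if and only if $x\gamma_v(-1)\in\Sigma$. So the subgroup $\Gamma=\{y\in G^\fm:\Sigma y=\Sigma\}$ contains all the points $\gamma_v(-1)$. Since $z(\gamma_v(-1))=2v$, it projects onto the abelianisation of $G^\fm$. In a nilpotent group, a subgroup with this property is the whole group. Hence $\Sigma=G^\fm$. \qed

\subsection{Proof for $k\geq3$}
Here we work on the complex group $G$. The zero set and the critical set of an element of $\cO$ are unions of cosets $xB$, and those of an element of $\ov\cO$ are unions of cosets $xA$.

Since $k-1\geq2$, the differential of the left hand side of \eqref{ph} vanishes wherever $\ov f=0$. Therefore
$$T:=\{\,\ov f=0\ ,\ dh=0\,\}=\{\,\ov f=0\ ,\ d\ov{h'}=0\,\}\ ,$$
and the second description shows that $TA=T$. Intersecting $T$ with its conjugate, we get the conjugation invariant set
$$S:=T\cap\ov T=\{\,f=0\ ,\ \ov f=0\ ,\ d\ov h=0\ ,\ d\ov{h'}=0\,\}\ ,$$
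which contains $e$. We distinguish two cases.

\smallskip
\noindent{\it Case 1: $f$ vanishes on $xA$ for every $x\in S$.}
The last three conditions defining $S$ are $A$-invariant, so $SA=S$. By conjugation $SB=S$. Hence $S=G$ and $f=0$.

\smallskip
\noindent{\it Case 2: for some $x\in S$, $f$ does not vanish identically on $xA$.}
As $f(x)=0$, the function $f$ is not constant on $xA\subset T$. So there are $y\in T$ and $E\in\fm^{10}$ such that $y$ lies in the open set $U:=\{Ef\neq0\}$. Applying $E$ to \eqref{ph}, we get $Eh=\ov f{}^{\,k-1}Ef$. It follows that
$$T\cap U=\{dh=0\}\cap U\ .$$
The set $T$ is $A$-invariant and the set $\{dh=0\}$ is $B$-invariant. Hence, for any $X_1,\ldots,X_r\in\fm^{10}\cup\fm^{01}$ and all sufficiently small $t_1,\ldots,t_r$,
$$y\exp(t_1X_1)\cdots\exp(t_rX_r)\in T\cap U\subset\{\ov f=0\}\ .$$
Thus $(X_1\cdots X_r\ov f)(y)=0$. Since $\fm^{10}\cup\fm^{01}$ generates $\fm^\bC$, all derivatives of $\ov f$ vanish at $y$. So $f=0$, and this case does not occur. \qed

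\section{Proof of Theorem \ref{main}}

\subsection{Notation}
Until the end of \S \ref{proofs}, $(\fm,J)$ is $k$-ample of depth $\mu\geq3$. Let $\fr$ be the radical of $\fg$ and $\fn:=[\fg,\fr]$. Both are graded ideals and $\fn$ is nilpotent. For $p\neq0$ we have $\fr^p=[Z,\fr^p]\subset\fn$. The series of graded ideals
\begin{equation}\label{series}
\fg\supset[\fn,\fg]\supset[\fn,[\fn,\fg]]\supset\ldots
\end{equation}
ends with $0$, and $\fn$ acts trivially on its successive quotients.

Every finite-dimensional real graded Lie algebra has a graded Levi factor (\cite{CC}). We fix one for $\fg$. Its grading is inner, so its simple ideals are graded. Let $\fs$ be the sum of those which are not contained in $\fg^0$. Then
\begin{equation}\label{split}
\fg^p=\fs^p\oplus\fr^p\qquad\text{for all }p\neq0\ .
\end{equation}
The negative part of $\fs$ is a quotient of $\fm$, so it is generated by $\fs^{-1}$. We denote by $H\in\fs^0$ the grading element of $\fs$, and set $D:=H-Z$. Note that $[D,\fs]=0$.

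\subsection{The elements of the radical}

\begin{prop}\label{radical}
If $0\neq L\in\fr^p$ and $p\geq1$, then $k(p+1)\leq\mu$ and $[L,\fm^{-j}]\neq0$ for some $j>p$.
\end{prop}
\begin{proof}
We first show that each element of $\cP$ is annihilated by a power of $\wh L$. The elements of $\fk:=(\fm+\fn)^\bC$ act nilpotently on the complexified quotients of \eqref{series}, so $\fk$ is a nilpotent Lie algebra. Write $\fk=\fm^\bC\oplus\fk_+$, where $\fk_+$ is the part of non-negative degree, and let $K\supset K_+$ be the unipotent algebraic groups of $\fk$ and $\fk_+$.

The group $G\times K_+$ acts on $K$ by left and right translations. The orbit of $e$ is open and has trivial stabiliser. It is also closed, as are all orbits of unipotent groups on affine varieties (\cite[Prop.\ 4.10]{Bo}). Hence the multiplication $G\times K_+\to K$ is an isomorphism of varieties, and $K$ acts algebraically on $G\simeq K/K_+$. Comparing \eqref{hat} with the identity
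$$\exp(-tL)\,xK_+=x\exp(-t\Ad_{x^{-1}}L)K_+\ ,$$
we see that the action of $\exp(-tL)$ is the flow of $\wh L$. This flow is therefore polynomial in $(t,x)$, which proves our assertion.

By Lemma \ref{moves}, there is $\ell\in(\fm^{10})^*$ with $\wh L\ell\neq0$. Let $r\geq1$ be the largest integer such that $f:=\wh L^r\ell\neq0$. Then $f\in\cO$ is homogeneous of weight $1+rp$. Take $h,h'$ as in Lemma \ref{ample} (2) and apply $\wh L^{kr}$ to the identity stated there. Since $\wh L$ commutes with conjugation, the Leibniz rule gives
$$\frac{(kr)!}{(r!)^k}\,f\,\ov f{}^{\,k-1}=\wh L^{kr}h+\ov{\wh L^{kr}h'}\ .$$
By Proposition \ref{hopf}, one of the CR polynomials $\wh L^{kr}h$, $\wh L^{kr}h'$ has non-zero differential at $e$, i.e.\ it has a linear term in $(z,w)$. As it is homogeneous of weight $k(1+rp)$, \eqref{O} gives
$$k(p+1)\leq k(1+rp)\leq\mu\ .$$
Moreover, if $j^1_e\wh L$ were zero, every function in the image of $\wh L$ would have zero differential at $e$. So $j^1_e\wh L\neq0$, and \eqref{onejet} gives the second claim.
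\end{proof}

\subsection{The structure of the Levi factor}

\begin{lem}\label{levi}
Assume that $\fs\neq0$. Then $k=2$, and there is an isomorphism $\fs^\bC\simeq\mathfrak{sl}_{2m+1}(\bC)$, $m\geq1$, under which $H=\operatorname{diag}(I_m,0,-I_m)$. Moreover, the real $\fs^0$-module $\fs^1$ is irreducible.
\end{lem}
\begin{proof}
Let $\fh\subset(\fs^0)^\bC$ be the complexification of a Cartan subalgebra of $\fs$ containing $H$. We claim that {\it each root vector $X\in(\fs^{-1})^\bC$ lies in $\fm^{10}$ or in $\fm^{01}$}.

Let $\alpha$ be the root of $X$, let $W$ be the $\alpha$-weight space of $\fh$ in $(\fm^{-1})^\bC$, and let $\fz$ be the zero weight space in $(\fg^0)^\bC$. The components of $X$ in $\fm^{10}$ and $\fm^{01}$ belong to $W$, and at least one of them, $X'$, is not in $\fr^\bC$. Thus $X'\in cX+\fn^\bC$ with $c\neq0$. On each complexified quotient of \eqref{series}, $X'$ acts as $cX$. By the representation theory of $\mathfrak{sl}_2$, this operator maps the zero weight space of the quotient onto its $\alpha$-weight space, and it lowers degrees by one. It follows that $[X',\fz]=W$. Since $\fz$ preserves $\fm^{10}$ and $\fm^{01}$, the one of these spaces which contains $X'$ contains all of $W$. The claim is proved.

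Choose a positive system containing all roots of negative degree. The simple roots have degree $0$ or $-1$, because $\fs^{-1}$ generates the negative part of $\fs$. Those of degree $-1$ form two sets $\Pi^{10}$ and $\Pi^{01}$, according to the position of their root vectors. By the definition of $\fs$, each component of the Dynkin diagram meets $\Pi^{10}\cup\Pi^{01}$. Conjugation, composed with a suitable element of the Weyl group of $(\fs^0)^\bC$, preserves the positive system. It thus induces an automorphism of the diagram which exchanges $\Pi^{10}$ and $\Pi^{01}$.

By Lemma \ref{ample} (1), every node of $\Pi^{10}$ is joined to every node of $\Pi^{01}$. The diagram has no cycles, so each of the two sets is a single node. Hence the diagram is connected and has an automorphism exchanging two adjacent nodes. This happens only for the two middle nodes of $A_{2m}$, which gives the description of $\fs^\bC$ and $H$.

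In particular $\fs^{-3}=0$. For a root vector $E\in\fs^\bC\cap\fm^{10}$ we get $(\ad_{\ov E})^2E=0$, so $k=2$ by Lemma \ref{ample} (1). Finally, $(\fs^{-1})^\bC$ is the sum of two inequivalent irreducible $\fs^0$-modules, which are exchanged by conjugation. So $\fs^{-1}$ and its dual $\fs^1$ are irreducible over $\bR$.
\end{proof}

Suppose that $\fs\neq0$. From the matrix description, $\fs^p=0$ for $|p|\geq3$, the space $\fs^{-1}+\fs^1$ generates $\fs$, and no non-zero element of $\fs^2$ commutes with $\fs^{-1}$. Also, $\ad_H$ and $\ad_D$ are diagonalisable on $\fg$, with integer eigenvalues. Let $\fr^p(a)$ be the $a$-eigenspace of $\ad_H$ in $\fr^p$. The group $\mathrm{SL}_{2m+1}(\bC)$ acts on $\fg^\bC$, and some element of it maps $H$ to $-H$ and fixes $D$. Since $D$ acts on $\fr^p(a)$ by $a-p$, this gives
\begin{equation}\label{flip}
\dim\fr^p(a)=\dim\fr^{p-2a}(-a)\ .
\end{equation}
If $0\neq X\in\fr^{-1}(a)$, then $0\neq[X,JX]\in\fr^{-2}(2a)$, because $\ad_H$ commutes with $J$ and $\fr$ is an ideal. Therefore
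\begin{equation}\label{double}
\fr^{-1}(a)\neq0\quad\Longrightarrow\quad\fr^{-2-4a}(-2a)\neq0\ .
\end{equation}

\begin{lem}\label{eigen}
If $\fs\neq0$, then $\fr^{-1}(a)\neq0$ for some integer $a\neq0$.
\end{lem}
\begin{proof}
Suppose that $[H,\fr^{-1}]=0$. The $j$-eigenspace $V_j\subset\fg$ of $\ad_D$ is a graded $\fs$-module, and we have $\fs^{-1}\subset V_0$ and $\fr^{-1}\subset V_1$. So $V_j\cap\fm$ is spanned by the iterated brackets of elements of $\fs^{-1}\cup\fr^{-1}$ with exactly $j$ entries in $\fr^{-1}$.

The graded space $\sum_{j\geq2}V_j$ is stable under $\ad_{\fm^{-1}}$ and is zero in degree $-1$. By transitivity it is contained in $\fm$. Hence, for $j\geq2$, the module $V_j$ lies in degrees at most $-j$, and the eigenvalues of $H=D+Z$ on it are non-positive. Their sum is zero, because $H\in[\fs,\fs]$. So $H$ acts trivially on $V_j$ and, as $\fs$ is simple,
$$V_j\subset\fm^{-j}\ ,\qquad[\fs,V_j]=0\qquad\text{for all }j\geq2\ .$$

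An $\fs$-invariant element of $V_1$ has degree $-1$, so it has the form $E+\ov E$ with $E\in\fm^{10}$. It commutes with a root vector $\ov F\in\fs^\bC\cap\fm^{01}$, so $E=0$ by Lemma \ref{ample} (1). Thus $V_1=[\fs,V_1]$ by complete reducibility, and the Jacobi identity gives
$$[V_1,V_2]\subset[\fs,V_3]+[V_1,[\fs,V_2]]=0\ .$$
For $j\geq3$, the space $V_j\subset\fm^{-j}$ is spanned by brackets of $j$ elements of $\fr^{-1}\subset V_1$, so it is zero.

Since $V_0\cap\fm\subset\fs$ and $\mu\geq3$, we conclude that $\fm^{-\mu}\subset V_1$, that is, $\fm^{-\mu}=\fr^{-\mu}(1-\mu)$. By \eqref{flip}, $\fr^{\mu-2}\neq0$. Proposition \ref{radical} now gives $2(\mu-1)\leq\mu$, which contradicts $\mu\geq3$.
\end{proof}

\subsection{Proof of (i) and (ii)}\label{proofs}
For (i), we must show that $k(p+1)\leq\mu$ whenever $p\geq1$ and $\fg^p\neq0$. If $\fr^p\neq0$, this is Proposition \ref{radical}. Otherwise $\fs^p\neq0$ by \eqref{split}. Then $k=2$ and $p\leq2$, and it suffices to prove that $\mu\geq6$. Take $a$ as in Lemma \ref{eigen}. By \eqref{double}, $\fr^{-2-4a}\neq0$. If $a>0$, this gives $\mu\geq2+4a\geq6$. If $a<0$, then $-2-4a\geq2$, and Proposition \ref{radical} gives $\mu\geq6$. This proves (i).

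\smallskip
For (ii), suppose that $0\neq L\in\fg^p$, $p\geq0$, commutes with $\fm^{-j}$ for all $j>p$. By transitivity $p\geq1$, and by Proposition \ref{radical} $L\notin\fr$. So $L\in L'+\fn$ with $0\neq L'\in\fs^p$, and $p\leq2$. In particular, $L$ annihilates all elements of degree at most $-3$. On the quotients of \eqref{series}, $L$ and $L'$ act in the same way. By complete reducibility under $\fs+\bR D$, the direct sum of these quotients is isomorphic to $\fg$ as a graded $\fs$-module. Hence $[L',\fm^{-j}]=0$ for all $j\geq3$.

Decompose $\fg$ into graded irreducible $\fs$-modules. Let $W$ be a summand whose lowest non-zero component $W'$ has degree at most $-3$. The annihilator of $W'$ in $\fs$ is a subalgebra, normalised by $\fs^0$, which contains $\fs^{-1}$ and $L'$. So it contains a non-zero element of $\fs^1$, hence all of $\fs^1$ by irreducibility, hence all of $\fs$. Thus $W$ is a trivial module, and we have shown that
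\begin{equation}\label{trivial}
[H,\fm^{-j}]=0\qquad\text{for all }j\geq3\ .
\end{equation}

By \eqref{double} and \eqref{trivial}, $\fr^{-1}(a)=0$ for $a>0$. So $\ad_H$ has no positive eigenvalue on $\fm^{-1}$, and therefore none on $\fm$. By Lemma \ref{eigen} and \eqref{double}, there are $a<0$ and $0\neq N\in\fr^q(-2a)$, with $q=-2-4a\geq2$. For $j>q$, \eqref{trivial} shows that $\ad_H$ acts on $[N,\fm^{-j}]\subset\fm$ by the positive number $-2a$. Hence $[N,\fm^{-j}]=0$ for all $j>q$, in contradiction with Proposition \ref{radical}. \qed

\subsection{Proof of (iii)}
Set $\nu:=\lfloor\mu/k\rfloor$. The example is built so that the vector field $(z^1)^\nu\partial/\partial z^2$ lifts to the standard model.

Let $E_1,\ldots,E_n$ be a basis of $\fm^{10}=\bC^n$. We give $\fU$ a further grading, called {\it height}, in which $E_2$ and $\ov E_2$ have height $\nu$ and all other $E_i$, $\ov E_i$ have height $1$. Let $\fI$ be the sum of the components of height larger than $\mu$. This ideal is graded by length and invariant under conjugation, so $\fU/\fI$ is the complexification of a fundamental CR algebra $(\fm,J)$. Brackets of length at most $k$ have height at most $k\nu\leq\mu$, so $\fm$ is $k$-free. Its depth is $\mu$, because the height of a bracket is at least its length, and $(\ad_{\ov E_1})^{\mu-1}E_1$ is a non-zero element of $\fU$ of height $\mu$.

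The height is given by an element $C\in\fg^0$, and we call heights also the eigenvalues of $\ad_C$ on $\fg^\bC$. None of them exceeds $\mu$. Indeed, by transitivity, a homogeneous eigenvector of non-negative degree has a non-zero iterated bracket with the $E_i,\ov E_i$ which lies in $\fm^\bC$, and such brackets increase the height.

For $-1\leq p\leq\nu-1$, we construct a non-zero $L_p\in(\fg^p)^\bC$ of height $\nu-p-1$ which commutes with $E_2,\ldots,E_n$. Let $L_{-1}:=E_2$. Given $L_{p-1}$, with $0\leq p\leq\nu-1$, set
$$L_p(E_1):=L_{p-1}\ ,\qquad L_p(E_i):=0\ \ (i\geq2)\ ,\qquad L_p(\ov E_i):=0\ \ (i\geq1)\ .$$
Since $[L_{p-1},E_i]=0$ for $i\geq2$, these values are compatible with the defining relations of $\fU$. So they extend to a linear map $L_p:\fU\to\fg^\bC$ of degree $p$ satisfying \eqref{der}, where $\fU$ acts on $\fg^\bC$ through $\fm^\bC$. This map raises heights by $\nu-p-1\geq0$. It therefore vanishes on $\fI$ and descends to $\fm^\bC$. For $p=0$ it preserves $\fm^{10}$ and $\fm^{01}$. Hence it is an element of $(\fg^p)^\bC$ with the required properties. \qed

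\subsection{Proof of Corollary \ref{jets}}
The symbol is $2$-ample and $\mu\geq3$. The dimension estimate follows from (i), (T3) and the inclusion $\fg^0\subset\mathfrak{gl}_n(\bC)$.

Fix $x\in M$ and a local frame $(Y_i)$ of the $(-i)$-eigenbundle of $J$. We use the nilpotent approximation of a distribution at a regular point (\cite{Bl}). It identifies a neighbourhood of $x$ with one of $e\in G^\fm$, in such a way that the Taylor series of $Y_i$ is a left invariant field $\ov E_i\in\fm^{01}$, of weight $-1$, plus terms of non-negative weight. The $\ov E_i$ form a basis of $\fm^{01}$.

Let $\xi$ be a real formal vector field at $x$, with zero $1$-jet, such that $[\xi,Y_i]=\sum_jc_{ij}Y_j$ for some formal series $c_{ij}$. We claim that $\xi=0$. If not, let $\xi_p$ be its non-zero component of lowest weight $p$. Since the $\ov E_j$ are pointwise independent, the $c_{ij}$ have no terms of weight less than $p$. Comparing terms of weight $p-1$, we see that $\xi_p$ is an infinitesimal CR automorphism of $G^\fm$. By (T2), $\xi_p=\wh L$ with $0\neq L\in\fg^p$. But $\xi_p$ has no constant or linear terms. Hence $p\geq0$ and $j^1_e\wh L=0$, which contradicts (ii) by \eqref{onejet}.

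By the claim and (T3), an infinitesimal automorphism with zero $1$-jet at $x$ vanishes. Now let $\varphi$ be a CR automorphism with $\varphi(x)=x$ and $d\varphi_x=\operatorname{Id}$. Its Taylor series is $\exp\xi$ for a unique formal vector field $\xi$ with zero $1$-jet, and the Taylor coefficients of $\exp t\xi$ are polynomials in $t$. The equations stating that $\exp t\xi$ preserves the formal CR structure hold for all integers $t$, hence for all $t$. So $\xi$ is as in the claim, and $\xi=0$. By (T3), $\varphi$ is the identity. \qed

\end{document}
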